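\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathrm{I\!I}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Ricci-flat fill-ins with a long circle]{Classifying Ricci-flat fill-ins of $S^1\times S^m$ with a long circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact Ricci-flat manifold whose boundary is mean convex and isometric to $S^1_L\times S^m$ is the flat product $S^1_L\times B^{m+1}$, as soon as the length $L$ of the circle is at least $L_0/m$ for a universal constant $L_0$. No assumption is made on symmetry or on topology. Thus York's conclusion that a cold cavity contains no black hole holds for all mean convex solutions, and the Schwarzschild metrics show that the order $1/m$ is optimal. In four dimensions, $L>2\pi\sqrt3$ suffices.

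The result rests on a dimension-free extension theorem for circle-valued maps under nonnegative Bakry--\'Emery Ricci curvature. This theorem also yields boundary metrics with no mean convex Ricci-flat fill-in, and an obstruction to local surgery along circles.
\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with the classification of compact Ricci-flat manifolds with a prescribed boundary metric. The best known boundary is the product $S^1_L\times S^m$ of a circle of length $L$ and a unit sphere, $m\geq2$. It was introduced by York \cite{York} to describe a spherical cavity held at temperature $1/L$. For metrics invariant under $SO(2)\times SO(m+1)$ the problem is an ODE, and its mean convex solutions are known \cite{York,AG,HW}. There is the flat product $S^1_L\times B^{m+1}$ (``hot flat space''), which exists for all $L$. There are also the Schwarzschild metrics on $B^2\times S^m$, which exist exactly when
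\[
L\leq L_m:=\frac{4\pi}{\sqrt{m^2-1}}\Big(\frac{2}{m+1}\Big)^{\frac1{m-1}} .
\]
In particular, hot flat space is the only symmetric solution at low temperature.

Our main result removes the symmetry assumption from this last statement. Throughout, manifolds are smooth, mean curvature is computed for the outward normal, and the boundary of a Euclidean ball has positive mean curvature.

\begin{theorem}\label{theo:main}
There is a universal constant $L_0$ with the following property. Suppose that $W$ is a compact connected Ricci-flat manifold whose boundary is isometric to $S^1_L\times S^m$ and has nonnegative mean curvature at some point, and that
\begin{itemize}
\item $m\geq 2$ and $L\geq L_0/m$, or
\item $m=2$ and $L>2\pi\sqrt3$.
\end{itemize}
Then $W$ is isometric to $S^1_L\times B^{m+1}$, where $B^{m+1}$ is the Euclidean unit ball.
\end{theorem}

As far as we know, it was not known for any $m$ that uniqueness holds for large $L$ without symmetry. Note that the boundary symmetries need not extend a priori, and that the Dirichlet problem for the Einstein equation is not elliptic \cite{Anderson,Witten}. The corresponding question for conformally compact Einstein metrics goes back to Hawking and Page \cite{HP}. There, uniqueness for long circles was obtained by G.~Li, building on the gap theorem of Li--Qing--Shi \cite{LQS} for conformal infinities of almost maximal Yamabe constant. Our argument is different.

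\begin{remark}
Since $mL_m\to4\pi$, the threshold $L_0/m$ is optimal up to the value of $L_0$. When $m=2$ our threshold is $\frac94L_2$. We do not prove that the exact threshold is $L_m$, and we do not classify the non-flat solutions for short circles. The sign condition cannot be dropped: the complement of $S^1_L\times B^{m+1}$ in a large flat torus $S^1_L\times T^{m+1}$ has the same boundary metric.
\end{remark}

The topological part of the argument applies to other boundaries as well.

\begin{theorem}\label{theo:general}
There is a universal constant $L_1$ with the following property. Let $N$ be a closed connected manifold with scalar curvature at least $\sigma>0$, and let $L\geq L_1/\sqrt\sigma$. If $W$ is a compact connected Ricci-flat manifold with mean convex boundary $S^1_L\times N$, then the projection $\partial W\to S^1_L$ extends continuously to $W$.
\end{theorem}

The preimage of a regular value of a smooth extension is a compact manifold bounded by $N$. This gives the following.

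\begin{corollary}\label{coro:nofill}
If, in Theorem \ref{theo:general}, $N$ does not bound a compact manifold, then $S^1_L\times N$ has no mean convex Ricci-flat fill-in of any topology.
\end{corollary}

For example, this applies to $N=\CC P^2$ with the Fubini--Study metric. In contrast, when $L$ is small the Schwarzschild ansatz gives such a fill-in on $B^2\times\CC P^2$.

\subsection{Extending circle-valued maps}
Recall that a function $f$ on a Riemannian manifold determines the operator $\Delta_f=\Delta-\nabla f\cdot\nabla$, the Bakry--\'Emery tensor $\Ric_f=\Ric+\nabla^2f$, and the weighted mean curvature $H_f=H-\partial_\nu f$ of the boundary. We write $\II$ for the second fundamental form, $\nabla_\partial$ and $\Delta_{\partial,f}$ for the intrinsic operators of the boundary, and $S^1=\RR/2\pi\ZZ$.

The central step towards Theorems \ref{theo:main} and \ref{theo:general} is the next statement, which does not use the Einstein equation.

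\begin{theorem}\label{theo:extension}
There is a universal constant $\eta>0$ with the following property. Let $(W,g)$ be a compact connected manifold with nonempty boundary, and let $f\in C^\infty(W)$. Assume that
\[
\Ric_f\geq0,\qquad H_f\geq H_0>0,\qquad \II\geq-H_f\,g|_{\partial W}.
\]
If a smooth map $\theta_0:\partial W\to S^1$ satisfies
\[
|\nabla_\partial\theta_0|\leq\eta H_0,\qquad |\nabla^2_\partial\theta_0|_{\mathrm{op}}\leq(\eta H_0)^2,\qquad |\Delta_{\partial,f}\theta_0|\leq(\eta H_0)^2,
\]
then it extends to a smooth map $W\to S^1$.
\end{theorem}

We stress that $\eta$ does not depend on $n=\dim W$. When $f$ is constant, a single harmonic extension of $e^{i\theta_0}$ gives a version of the theorem with $\eta$ of order $n^{-1/2}$, because the inradius is at most $(n-1)/H_0$. For general $f$ there is no bound on the inradius. We instead extend $\theta_0$ over deeper and deeper collars, and use the mean curvature to damp the error made at each step.

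\begin{example}
The Schwarzschild metric is $V\,d\tau^2+V^{-1}dr^2+r^2g_{S^m}$, where $V=1-(r_0/r)^{m-1}$ and $\tau$ has period $4\pi r_0/(m-1)$. The region $r_0\leq r\leq1$ is mean convex, and its boundary circle has length $4\pi r_0(1-r_0^{m-1})^{1/2}/(m-1)$. This length is largest, and equal to $L_m$, when $r_0^{m-1}=2/(m+1)$. The circle bounds a disk, so the projection to it does not extend. Thus the smallness hypothesis in Theorem \ref{theo:extension} has the correct order.
\end{example}

\subsection{Remarks on scalar curvature and surgery}
Theorem \ref{theo:extension} should be compared with the systolic inequality of Brendle and Hung \cite{BH}. Under a scalar curvature hypothesis, they obtain a sharp bound for the product of the mean curvature and the length of a boundary loop. Their proof slices $W$ down to a surface, and for this the boundary must map with nonzero degree to a torus of the same dimension. No such map exists for $S^1\times S^m$. Our estimates are closer in spirit to the observation of Ilmanen and Knopf \cite{IK} that a closed $1$-form obeys a maximum principle along the Ricci flow, which prevents a homologically essential loop from shrinking.

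Reiser and Tripaldi \cite[Theorem C]{RT} showed that $\Ric_f>0$ survives certain surgeries on spheres of dimension at least two, with the metric and weight changed only in an arbitrarily thin tube. Theorem \ref{theo:extension} implies that this is never possible for a circle; see Corollary \ref{coro:surgery}.

\subsection{Organization of the paper}
Section \ref{sec:max} collects three maximum principles. We use them in Section \ref{sec:ext} to prove Theorem \ref{theo:extension}. In Section \ref{sec:flat} we deduce Theorem \ref{theo:general} and the first case of Theorem \ref{theo:main}. The four-dimensional bound is proved in Section \ref{sec:four}.

\section{Maximum principles}\label{sec:max}

In this section and the next, $W$, $f$ and $\theta_0$ are as in Theorem \ref{theo:extension}. We rescale so that $H_0=1$, and assume $\eta\leq\frac1{10}$. We let $t$ be the distance to $\partial W$. We will often use the Bochner formula
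\begin{equation}\label{eq:bochner}
\tfrac12\Delta_f|\nabla v|^2=|\nabla^2v|^2+\langle\nabla v,\nabla\Delta_fv\rangle+\Ric_f(\nabla v,\nabla v),
\end{equation}
which holds for real-valued and circle-valued $v$.

We first recall the Laplacian comparison for $t$ (cf.\ \cite{Kasue,Sakurai}), in the barrier form of Calabi \cite{Calabi}. For each interior point $p$ there is a smooth function $\tilde t\geq t$ near $p$ with
\begin{equation}\label{eq:barrier}
\tilde t(p)=t(p),\qquad|\nabla\tilde t|(p)=1,\qquad\Delta_f\tilde t(p)\leq-1 .
\end{equation}
Indeed, let $\gamma$ be a shortest unit speed geodesic from $\partial W$ to $p$. Include it in a smooth family of curves joining $\partial W$ to the points $y$ near $p$. Choose the family so that moving $y$ along $\gamma$ lengthens or shortens $\gamma$, and moving $y$ orthogonally to $\gamma$ gives a parallel variation field. Let $\tilde t(y)$ be the length of the curve ending at $y$. The second variation formula gives $\Delta\tilde t(p)=-H(\gamma(0))-\int_\gamma\Ric(\gamma',\gamma')$, and hence
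\[
\Delta_f\tilde t(p)=-H_f(\gamma(0))-\int_\gamma\Ric_f(\gamma',\gamma')\leq-1 .
\]

\begin{lemma}\label{lem:comp}
Let $K\subset W$ be compact, and let $U\subset K\setminus\partial W$ be open in $W$. Let $q\in C^0(K)\cap C^2(U)$, and let $b$ be a nondecreasing $C^2$ function. Suppose that $q\leq b(t)$ on $K\setminus U$, and that
\[
\Delta_fq\geq b''(t)-b'(t)\quad\text{on }U\cap\{q>b(t)\}.
\]
Then $q\leq b(t)$ on $K$.
\end{lemma}
\begin{proof}
Otherwise, for small $\varepsilon>0$, the function $q-b(t)-\varepsilon t$ has a positive maximum at some $p\in U$. As $b$ is nondecreasing, $q-b(\tilde t)-\varepsilon\tilde t$ also has a local maximum at $p$. By \eqref{eq:barrier}, $\Delta_fq\leq b''-b'-\varepsilon$ at $p$, a contradiction.
\end{proof}

To estimate gradients we also need to rule out maxima on $\partial W$. Call a real-valued or circle-valued function $v$, smooth near $\partial W$, \emph{tame} if along $\partial W$
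\[
\Delta_fv=0,\qquad|\nabla_\partial v|\leq\eta,\qquad|\nabla_\partial^2v|_{\mathrm{op}}\leq2\eta^2,\qquad|\Delta_{\partial,f}v|\leq2\eta^2 .
\]
The last three conditions hold if $v|_{\partial W}$ is $\theta_0$, or $\cos(\theta_0-\xi)$ for a constant $\xi$.

\begin{lemma}\label{lem:bdry}
Let $v$ be tame, and let $p$ be a critical point of $|\nabla v|^2|_{\partial W}$. If $|\nabla v|(p)>2\eta$, then $\partial_\nu|\nabla v|^2(p)<-2\eta^2$.
\end{lemma}
\begin{proof}
Write $v_\nu=\partial_\nu v$. Along $\partial W$, for $Y$ tangent to $\partial W$, we have
\[
\Delta_fv=\nabla^2v(\nu,\nu)+H_fv_\nu+\Delta_{\partial,f}v,\qquad\nabla^2v(Y,\nu)=Y(v_\nu)-\II(Y,\nabla_\partial v).
\]
Since $\Delta_fv=0$ there, this gives
\begin{equation}\label{eq:bdry}
\tfrac12\partial_\nu|\nabla v|^2=-H_fv_\nu^2-v_\nu\Delta_{\partial,f}v+\langle\nabla_\partial v,\nabla_\partial v_\nu\rangle-\II(\nabla_\partial v,\nabla_\partial v).
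\end{equation}
Because $|\nabla v|^2=|\nabla_\partial v|^2+v_\nu^2$ is critical at $p$,
\begin{equation}\label{eq:crit}
v_\nu\langle\nabla_\partial v,\nabla_\partial v_\nu\rangle=-\nabla^2_\partial v(\nabla_\partial v,\nabla_\partial v)\quad\text{at }p.
\end{equation}
Put $a=|v_\nu(p)|/\eta$, so that $a>\sqrt3$. Using $\II\geq-H_fg$ and $H_f\geq1$, we find
\[
\tfrac12\partial_\nu|\nabla v|^2\leq-H_f\eta^2(a^2-1)+2\eta^3a+2\eta^3/a\leq\eta^2\big(-a^2+\tfrac a5+\tfrac65\big)<-\eta^2 .\qedhere
\]
\end{proof}

Combining the two lemmas, we obtain a comparison principle for gradients.

\begin{corollary}\label{coro:grad}
Let $s>0$, and let $v$ be tame and smooth near $\{t\leq s\}$. Let $b\geq4\eta^2$ be a nondecreasing $C^2$ function with $b'(0)\leq\eta^2$. Suppose that $|\nabla v|^2\leq b(s)$ on the (possibly empty) set $\{t=s\}$, and that
\[
\Delta_f|\nabla v|^2\geq b''(t)-b'(t)\quad\text{wherever $0<t<s$ and $|\nabla v|^2>b(t)$.}
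\]
Then $|\nabla v|^2\leq b(t)$ on $\{t\leq s\}$.
\end{corollary}
\begin{proof}
If not, then $|\nabla v|^2-b(t)-\varepsilon t$ has a positive maximum for some $\varepsilon\in(0,\eta^2)$. As in Lemma \ref{lem:comp}, the maximum is attained on $\partial W$. There $\partial_\nu t=-1$, so $\partial_\nu|\nabla v|^2\geq-b'(0)-\varepsilon>-2\eta^2$. This contradicts Lemma \ref{lem:bdry}.
\end{proof}

\section{Extending over collars}\label{sec:ext}

We now prove Theorem \ref{theo:extension}. Below, $C$ denotes constants that may change from line to line and are independent of $\eta$, $W$, $f$, $\theta_0$ and the dimension. We take $\eta$ small in terms of these constants, and set
\[
\ell=\eta^{-1},\qquad A=\eta^{-1/2}.
\]

\begin{definition}
A \emph{collar map of depth $s$} is a smooth map $\theta$ from a neighborhood of $\{t\leq s\}$ to $S^1$, such that $\theta=\theta_0$ on $\partial W$, and $\Delta_f\theta=0$ and $|\nabla\theta|\leq3\eta$ on $\{t\leq s\}$.
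\end{definition}

The point of the next proposition is that the same gradient bound appears in its hypothesis and in its conclusion.

\begin{proposition}\label{prop:step}
Suppose that either $r=0$, or $r>0$ and there is a collar map $\theta$ of depth $r+A$. Then there is a collar map of depth $r+\ell-A$.
\end{proposition}

Before proving this, we explain why it suffices.

\begin{proof}[Proof of Theorem \ref{theo:extension}]
Apply Proposition \ref{prop:step} successively with $r=j(\ell-2A)$, $j=0,1,2,\dots$. For small $\eta$ we have $\ell-2A\geq1$, so we obtain collar maps of arbitrarily large depth. Since $W$ is compact, one of them is defined on all of $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
The proof has two parts. We first continue $\theta$ inward by solving a linear equation for a complex function. We then replace the argument of this function by a harmonic map.

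If $r>0$, put $z=e^{i\theta}$. Choose a smooth $\varphi:W\to[0,1]$ with $\varphi=1$ on $\{t\leq r\}$, $\varphi=0$ on $\{t\geq r+2\}$, and $|\nabla\varphi|\leq1$. If $r=0$, put $\varphi\equiv0$. Let $u:W\to\CC$ be the smooth solution of
\[
\Delta_fu=\varphi^2(u-z)\ \text{ in }W,\qquad u=e^{i\theta_0}\ \text{ on }\partial W,
\]
where the right side is zero outside the support of $\varphi$. We have $\Delta_f|u|^2\geq2\varphi^2(|u|^2-|u|)$, so Lemma \ref{lem:comp} with $b\equiv1$ gives $|u|\leq1$. For $\xi\in\RR$ and a complex function $y$, write $y_\xi=\Real(e^{-i\xi}y)$.

\begin{lemma}\label{lem:close}
If $r>0$, then $|u-z|\leq C\eta^2$ on $\{t\leq r+2\}$.
\end{lemma}
\begin{proof}
Let $v=u-z$ on $\{t\leq r+A\}$. Since $\Delta_fz=-|\nabla\theta|^2z$, we have
\[
\Delta_fv_\xi\geq\varphi^2v_\xi-9\eta^2 .
\]
The function $\psi(x)=4\log(1+e^x)$ is positive and increasing, and $\psi''-\psi'=-4(1+e^{-x})^{-2}$. This is negative everywhere, and at most $-1$ for $x\geq0$. Set
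\[
b(t)=9\eta^2\big(1+\psi(t-r)\big)+2e^{t-r-A}.
\]
Consider a point where $v_\xi>b(t)$. If $t\leq r$, then $\varphi=1$ and $\Delta_fv_\xi\geq0\geq b''-b'$. If $t\geq r$, then $\Delta_fv_\xi\geq-9\eta^2\geq b''-b'$. Moreover, $v=0$ on $\partial W$, and $|v|\leq2\leq b$ on $\{t=r+A\}$. Lemma \ref{lem:comp} thus gives $v_\xi\leq b(t)$ for every $\xi$. As $e^{-A}\leq\eta^2$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:gradu}
We have $|\nabla u|\leq C\eta$ on $W$.
\end{lemma}
\begin{proof}
Each $u_\xi$ is tame, because $\Delta_fu=0$ along $\partial W$. If $r=0$, then \eqref{eq:bochner} and Corollary \ref{coro:grad} give $|\nabla u_\xi|\leq2\eta$. Assume $r>0$, and let $v=u-z$. At points where $|\nabla u_\xi|\geq6\eta$, we use \eqref{eq:bochner} and $|\nabla z_\xi|\leq3\eta$ to get
\begin{align*}
\tfrac12\Delta_f|\nabla u_\xi|^2&\geq\varphi^2\langle\nabla u_\xi,\nabla u_\xi-\nabla z_\xi\rangle+2\varphi v_\xi\langle\nabla\varphi,\nabla u_\xi\rangle\\
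&\geq\tfrac12\varphi^2|\nabla u_\xi|^2-2\varphi|v||\nabla\varphi||\nabla u_\xi|\ \geq\ -2|\nabla\varphi|^2|v|^2 .
\end{align*}
The last term vanishes unless $r\leq t\leq r+2$. In that range it is at least $-C\eta^4$, by Lemma \ref{lem:close}.

The function $\chi(x)=(1+e^{-x})^{-1}$ satisfies $0<\chi,\chi'<1$ and $\chi''-\chi'=-2\chi\chi'<0$. In particular, $\chi''-\chi'$ is bounded away from zero on $[0,2]$. So for small $\eta$ we can apply Corollary \ref{coro:grad}, with $s>\max t$ and $b(t)=36\eta^2+\eta^3\chi(t-r)$. We conclude that $|\nabla u_\xi|^2\leq37\eta^2$ for every $\xi$.
\end{proof}

Where $\varphi=0$ we now have $\Delta_f(1-|u|^2)=-2|\nabla u|^2\geq-C\eta^2$. Apply Lemma \ref{lem:comp} with a linear function $b$, on $\{t\geq r+2\}$ if $r>0$ and on $W$ if $r=0$. Together with Lemma \ref{lem:close}, this yields
\[
1-|u|^2\leq C\eta^2\big(1+\max\{t-r,0\}\big)\quad\text{on }W .
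\]
Since $\eta^2\ell=\eta$, it follows that $|u|\geq\frac12$ on $\{t\leq r+\ell+1\}$. On this set define $\theta_1=\arg u$. It equals $\theta_0$ on $\partial W$, and
\[
\nabla\theta_1=\Imag\frac{\nabla u}u,\qquad\Delta_f\theta_1=\Imag\Big(\frac{\Delta_fu}u-\frac{\nabla u\cdot\nabla u}{u^2}\Big).
\]
Lemmas \ref{lem:close} and \ref{lem:gradu} therefore give
\begin{equation}\label{eq:theta1}
|\nabla\theta_1|\leq C\eta,\qquad|\Delta_f\theta_1|\leq C\eta^2 .
\end{equation}

We turn to the second part. By taking a regular sublevel set of a smooth approximation of $t$, we find a compact smooth domain $D\subset\{t<r+\ell+1\}$ that contains a neighborhood of $\{t\leq r+\ell\}$. Its boundary $\partial D$ includes $\partial W$, and every component of $D$ has nonempty boundary. Solve
\[
\Delta_fw=-\Delta_f\theta_1\ \text{ in }D,\qquad w=0\ \text{ on }\partial D,
\]
for a real function $w$, and put $\theta'=\theta_1+w$. Then $\Delta_f\theta'=0$ and $\theta'=\theta_0$ on $\partial W$, so $\theta'$ is tame. It remains to estimate $\nabla\theta'$.

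\begin{lemma}\label{lem:w}
We have $M:=\max_D|w|\leq C\eta$.
\end{lemma}
\begin{proof}
We first claim that
\begin{equation}\label{eq:wcollar}
|w|\leq e^{-2}M+C\eta^2\quad\text{on }\{t\leq r\}.
\end{equation}
This is clear if $r=0$. If $r>0$, Lemma \ref{lem:close} shows that on $\{t\leq r+2\}$ the principal value of $\arg(u/z)$ is smooth and bounded by $C\eta^2$. The real function $h=w+\arg(u/z)$ is a lift of $\theta'-\theta$. Hence $\Delta_fh=0$, $h=0$ on $\partial W$, and $|h|\leq M+C\eta^2$. Lemma \ref{lem:comp} applied to $\pm h$ gives $|h|\leq(M+C\eta^2)e^{t-r-2}$, and \eqref{eq:wcollar} follows.

Next apply Lemma \ref{lem:comp} to $\pm w$ on $D\cap\{t\geq r\}$. By \eqref{eq:theta1} and \eqref{eq:wcollar}, we get $|w|\leq e^{-2}M+C\eta^2(1+t-r)$ there. Thus $M\leq e^{-2}M+C\eta^2(\ell+2)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:bernstein}
We have $|\nabla\theta'|\leq C\eta$ on $\{t\leq r+\ell-1\}$.
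\end{lemma}
\begin{proof}
We use Bernstein's method. Fix a smooth nonincreasing $\zeta:\RR\to[0,1]$ that equals $1$ on $(-\infty,r+\ell-1]$, vanishes on $[r+\ell,\infty)$, and satisfies $|\zeta'|+|\zeta''|\leq C$. For a constant $\Lambda$ chosen below, let $p$ be a maximum point on $D$ of
\[
Q=\zeta(t)^2|\nabla\theta'|^2+\Lambda w^2 .
\]
It is enough to show that $Q(p)\leq C\eta^2$. If $\zeta(t(p))=0$, this follows from Lemma \ref{lem:w}. If $p\in\partial W$, then $\zeta(t)=1$ near $p$, and $w^2$ vanishes to second order along $\partial W$. So $p$ maximizes $|\nabla\theta'|^2|_{\partial W}$ and $\partial_\nu|\nabla\theta'|^2(p)\geq0$. Lemma \ref{lem:bdry} then gives $Q(p)\leq4\eta^2$.

In the remaining case $p$ is an interior point of $D$. Since $\zeta$ is nonincreasing, $Q$ still has a local maximum at $p$ after we replace $\zeta(t)$ by $\tilde\zeta=\zeta(\tilde t)$. By \eqref{eq:barrier}, at $p$ we have $|\nabla\tilde\zeta|\leq C$ and $\Delta_f\tilde\zeta=\zeta''+\zeta'\Delta_f\tilde t\geq-C$. So \eqref{eq:bochner} gives
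\begin{align*}
\tfrac12\Delta_f\big(\tilde\zeta^2|\nabla\theta'|^2\big)&\geq\tilde\zeta^2|\nabla^2\theta'|^2-4\tilde\zeta|\nabla\tilde\zeta||\nabla\theta'||\nabla^2\theta'|-C|\nabla\theta'|^2\\
&\geq-C_1|\nabla\theta'|^2
\end{align*}
for a universal constant $C_1$. On the other hand, by \eqref{eq:theta1} and Lemma \ref{lem:w},
\[
\tfrac12\Delta_fw^2=|\nabla\theta'-\nabla\theta_1|^2-w\Delta_f\theta_1\geq\tfrac12|\nabla\theta'|^2-C\eta^2 .
\]
Take $\Lambda=2C_1+2$. Adding the two inequalities, we obtain $0\geq|\nabla\theta'|^2-C\eta^2$ at $p$. Hence $Q(p)\leq C\eta^2$.
\end{proof}

Finally, we improve the constant in Lemma \ref{lem:bernstein} by retreating a little. Let $s=r+\ell-1$, and let $C_2$ be universal with $|\nabla\theta'|^2\leq C_2\eta^2$ on $\{t\leq s\}$. The function
\[
b(t)=4\eta^2+C_2\eta^2e^{t-s}
\]
satisfies $b''-b'=0$, and $b'(0)\leq\eta^2$ for small $\eta$. By \eqref{eq:bochner}, $\Delta_f|\nabla\theta'|^2\geq0$. So Corollary \ref{coro:grad} gives $|\nabla\theta'|^2\leq b(t)$ on $\{t\leq s\}$. For $t\leq r+\ell-A$ we have $b(t)\leq4\eta^2+C_2e^{1-A}\eta^2\leq9\eta^2$. Thus $\theta'$ is a collar map of depth $r+\ell-A$, and Proposition \ref{prop:step} is proved.
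\end{proof}

We record the application to surgery mentioned in the introduction.

\begin{corollary}\label{coro:surgery}
Let $\gamma$ be a smooth embedded circle in a weighted manifold $(M^n,g,f)$, $n\geq3$, and let $T_\rho$ be its closed tubular neighborhood of radius $\rho$. The following holds for all sufficiently small $\rho$. If $(W,g',f')$ is compact and connected, has $\Ric_{f'}\geq0$, and agrees with $(T_\rho,g,f)$ near the boundary, then the projection $\partial W\to\gamma$ extends to $W$. In particular, $W$ is not the handle $B^2\times S^{n-2}$ of a surgery along $\gamma$.
\end{corollary}
\begin{proof}
On $\partial T_\rho$ we have $H_f=(n-2)/\rho+O(1)$ and $\II\geq-O(1)$. The nearest point projection $\theta_0$ to $\gamma\cong S^1$ is smooth near $\gamma$, and $\partial_\nu\theta_0=0$ on $\partial T_\rho$. So its intrinsic Hessian on $\partial T_\rho$ is the restriction of its ambient Hessian. It follows that $\nabla_\partial\theta_0$, $\nabla_\partial^2\theta_0$ and $\Delta_{\partial,f}\theta_0$ stay bounded as $\rho\to0$, and Theorem \ref{theo:extension} applies.
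\end{proof}

\section{Ricci-flat fill-ins}\label{sec:flat}

From now on $f=0$ and $W$ is Ricci-flat, and we no longer normalize the mean curvature. The Gauss equation reads
\begin{equation}\label{eq:gauss}
H^2-|\II|^2=R_{\partial W},
\end{equation}
where $R_{\partial W}$ is the scalar curvature of the boundary. Thus, if $\partial W$ is connected and $R_{\partial W}>0$, then $H$ never vanishes and $|\II|<|H|$. In particular, $H>0$ everywhere in the setting of Theorem \ref{theo:main}. We write $\tau:\partial W\to\RR/L\ZZ$ for the projection to the circle factor.

\begin{proof}[Proof of Theorem \ref{theo:general}]
By \eqref{eq:gauss}, $H\geq\sqrt\sigma$ and $\II\geq-Hg$. The map $\theta_0=2\pi\tau/L$ has vanishing Hessian, and $|\nabla_\partial\theta_0|=2\pi/L$. So Theorem \ref{theo:extension} applies if $L\geq L_1/\sqrt\sigma$, where $L_1=2\pi/\eta$.
\end{proof}

When the second factor is a round sphere, the existence of an extension determines the metric. This holds for circles of any length.

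\begin{proposition}\label{prop:rigid}
Let $W$ be a compact connected Ricci-flat manifold with boundary $S^1_L\times S^m$, $m\geq2$, and $H>0$. If $\tau$ extends continuously to $W$, then $W$ is isometric to $S^1_L\times B^{m+1}$.
\end{proposition}

Together with the above, this settles the first case of the main theorem.

\begin{proof}[Proof of Theorem \ref{theo:main} when $L\geq L_0/m$]
The unit sphere has scalar curvature $\sigma=m(m-1)\geq m^2/2$. Take $L_0=\sqrt2L_1$. Then $\tau$ extends by Theorem \ref{theo:general}, and Proposition \ref{prop:rigid} applies.
\end{proof}

The proof of Proposition \ref{prop:rigid} applies Reilly's formula \cite{Reilly} to harmonic extensions of coordinate functions, as in the work of Miao and Wang \cite{MW}. The additional ingredient is a weight on the circle coordinate that matches the Gauss equation exactly.

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
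We may take the extension of $\tau$ to be smooth. After adding a real function that vanishes on $\partial W$, we may also take it to be harmonic, and we still call it $\tau$. Let $X=(X_0,\dots,X_m):W\to\RR^{m+1}$ be the harmonic extension of the projection $\partial W\to S^m\subset\RR^{m+1}$.

Integrating \eqref{eq:bochner} and \eqref{eq:bdry} gives Reilly's formula: for a harmonic function or circle-valued map $v$,
\[
\int_W|\nabla^2v|^2=-\int_{\partial W}\Big(Hv_\nu^2+2v_\nu\Delta_\partial v+\II(\nabla_\partial v,\nabla_\partial v)\Big).
\]
Let $\kappa=\II(\partial_\tau,\partial_\tau)$, and let $S=H-\kappa$ be the trace of $\II$ on $TS^m$. On $\partial W$ we have
\[
\Delta_\partial\tau=0,\qquad\Delta_\partial X=-mX,\qquad\sum_i\II(\nabla_\partial X_i,\nabla_\partial X_i)=S .
\]
Set $a=\frac{m+1}{m-1}$. Add the formulas for the $X_i$ to $a$ times the formula for $\tau$, and complete the square. The result is
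\begin{multline}\label{eq:reilly}
\int_W\big(|\nabla^2X|^2+a|\nabla^2\tau|^2\big)+\int_{\partial W}H\Big(\Big|X_\nu-\frac mHX\Big|^2+a\tau_\nu^2\Big)\\
=\int_{\partial W}\Big(\frac{m^2}H-S-a\kappa\Big).
\end{multline}

We claim that the integrand on the right is nonpositive. Since $|\II|^2\geq\kappa^2+S^2/m$, equation \eqref{eq:gauss} gives
\[
m(m-1)\leq2\kappa S+\frac{m-1}mS^2,\qquad\text{that is,}\qquad m^2\leq S^2+\frac{2m}{m-1}\kappa S .
\]
As $1+a=\frac{2m}{m-1}$, we obtain
\[
H(S+a\kappa)=S^2+\frac{2m}{m-1}\kappa S+a\kappa^2\geq m^2+a\kappa^2 .
\]
So the integrand is at most $-a\kappa^2/H$, which proves the claim.

Consequently, every integrand in \eqref{eq:reilly} vanishes, and $\kappa=0$. On $\partial W$ this gives $H=S=m$, $X_\nu=X$ and $\tau_\nu=0$. In $W$ it shows that the map
\[
F=(\tau,X):W\to S^1_L\times\RR^{m+1}
\]
has parallel differential. The boundary identities say that $dF$ is a linear isometry at points of $\partial W$. Hence $F$ is a local isometry.

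Now $\Delta|X|^2=2(m+1)>0$, so $|X|<1$ in the interior of $W$. Thus $F$ maps the interior of $W$ into the interior of $S^1_L\times B^{m+1}$, and maps $\partial W$ bijectively onto the boundary. Since $W$ is compact, $F$ is a covering map onto $S^1_L\times B^{m+1}$ with one sheet.
\end{proof}

\section{An explicit bound in dimension four}\label{sec:four}

In this section we prove the second case of Theorem \ref{theo:main}. In a fixed dimension the iteration of Section \ref{sec:ext} is not needed, and we can keep track of the constants. Let $m=2$ and
\[
\omega=\frac{2\pi}L<\frac1{\sqrt3}.
\]
Let $u:W\to\CC$ be the harmonic function with $u=e^{i\omega\tau}$ on $\partial W$. We will show that $u$ has no zeros. Then $\omega^{-1}\arg u$ extends $\tau$, and Proposition \ref{prop:rigid} applies.

We need two consequences of \eqref{eq:gauss}:
\begin{equation}\label{eq:four}
H\geq\sqrt3,\qquad\kappa\geq-H/3 .
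\end{equation}
The first follows from $H^2=2+|\II|^2\geq2+H^2/3$. For the second we may assume $\kappa<0$, so that $S>0$. Then $2\kappa S+S^2/2\geq2$ gives $S>-4\kappa$, and thus $H>-3\kappa$.

\begin{lemma}\label{lem:four}
We have $|\nabla u|^2\leq4\omega^2$ on $W$.
\end{lemma}
\begin{proof}
Let $v$ be the real or the imaginary part of $u$. It suffices to show that $|\nabla v|^2\leq2\omega^2$. By \eqref{eq:bochner}, $|\nabla v|^2$ attains its maximum at some $p\in\partial W$, and $\partial_\nu|\nabla v|^2(p)\geq0$. Suppose that this maximum exceeds $2\omega^2$. Put $q=|\nabla_\partial v|^2(p)$, so that $q\leq\omega^2<v_\nu^2$ at $p$.

On $\partial W$ we have $|v|\leq1$ and $\nabla_\partial^2v=-\omega^2v\,d\tau^2$, and $\nabla_\partial v$ is a multiple of $\partial_\tau$. So \eqref{eq:bdry}, \eqref{eq:crit} and \eqref{eq:four} give, at $p$,
\begin{align*}
0&\leq-Hv_\nu^2+\omega^2vv_\nu+\frac{\omega^2vq}{v_\nu}-\kappa q\\
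&\leq-H\Big(v_\nu^2-\frac q3\Big)+\frac{\omega^2}{|v_\nu|}(v_\nu^2+q)\ \leq\ \Big(\omega-\frac H3\Big)(v_\nu^2+q).
\end{align*}
This is impossible, because $\omega<1/\sqrt3\leq H/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} when $m=2$ and $L>2\pi\sqrt3$]
Choose $\rho$ with $\sqrt3<\rho<1/\omega$. Let $\gamma(s)$ be a shortest geodesic from $\partial W$ to an interior point $p$, and write $t=t(p)$. Let $E_1,E_2,E_3$ be parallel orthonormal normal fields along $\gamma$.

The second variation in the directions $(t-s)E_i$ gives $0\leq3t-Ht^2$, so $t\leq\sqrt3<\rho$. Now construct $\tilde t$ as in Section \ref{sec:max}, but with the variation fields $\frac{\rho-s}{\rho-t}E_i$. Since $H\rho\geq3$, we get Kasue's comparison \cite{Kasue}:
\[
\Delta\tilde t(p)=\frac{3t-H\rho^2}{(\rho-t)^2}\leq-\frac3{\rho-t}.
\]
The function $b(t)=\omega^2\big(\rho^2-(\rho-t)^2\big)$ is increasing on $[0,\rho)$, and so
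\[
\Delta\big(b(\tilde t)\big)(p)\leq-2\omega^2-6\omega^2=-8\omega^2 .
\]
By Lemma \ref{lem:four}, $\Delta(1-|u|^2)\geq-8\omega^2$. Thus, for $\varepsilon>0$, the function $1-|u|^2-(1+\varepsilon)b(t)$ has no interior maximum. It vanishes on $\partial W$, and letting $\varepsilon\to0$ we conclude that
\[
1-|u|^2\leq b(t)\leq\omega^2\rho^2<1 .
\]
Hence $u$ has no zeros, and Proposition \ref{prop:rigid} finishes the proof.
\end{proof}

\end{document}
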